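# Invertible verbal solutions of the $n$-simplex equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution of the $n$-simplex equation is called verbal if its components are group words. We find, for every $n$, all invertible verbal solutions on non-abelian free groups. Each is a direct product of identity maps, inversions, transpositions and at most one further factor, taken from an explicit list in dimensions $2$, $3$ and $4$. In particular, there are no indecomposable invertible verbal solutions for $n\ge5$. This settles the invertible case of a problem of Bardakov, Chuzhinov, Emel'yanenkov, Ivanov, Kozlovskaya and Leshkov. We also extend their description of elementary verbal solutions from $n=3$ to all $n$, and we describe all simple solutions.

## 1. Introduction

The $n$-simplex equation ($n$-SE) is a relation on a map $R:X^n\to X^n$. For $n=2$ it is the Yang–Baxter equation (YBE), whose set-theoretical study was proposed by V. G. Drinfeld [3]. For $n=3$ it is the tetrahedron equation (TE) of A. B. Zamolodchikov [9]. The higher equations go back to V. V. Bazhanov and Yu. G. Stroganov [2].

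Let $w_1,\dots,w_n$ be words in the free group $F_n=\langle x_1,\dots,x_n\rangle$. They define a map $R=(w_1,\dots,w_n):G^n\to G^n$ for every group $G$. We call $R$ a *verbal solution* if it satisfies the $n$-SE on every group or, equivalently, on one non-abelian free group. It is *elementary* if $w_i=x_i$ for all indices $i$ but one.

For $n=2$, invertible verbal solutions correspond to the braid group representations studied by M. Wada [8]. T. Ito [6] classified all verbal solutions of the YBE and proved that Wada's list is complete. J. Hietarinta [4] listed the invertible linear solutions for $n\le4$, which cover the case of abelian groups.

V. Bardakov et al. [1, Section 10] found the elementary verbal solutions of the TE and recorded an invertible solution of the $4$-SE due to I. G. Korepanov. They posed the problem of finding the verbal solutions for all $n$ [1, Problem 11.1(1)]. Later S. Igonin and S. Konstantinou-Rizos [5] gave invertible non-elementary verbal solutions of the TE.

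In this paper we solve the problem for invertible solutions in all dimensions. Consider the maps

$$
\begin{aligned}
K_1&=(x_1,\ x_1^mx_2x_1^{-m}),\quad m\ne0, & K_2&=(x_1,\ x_1x_2^{-1}x_1),\\
K_3&=(x_1^{-1},\ x_1x_2x_1), & K_4&=(x_2^{-1}x_1^{-1}x_2,\ x_1^2x_2),\\
K_5&=(x_2,\ x_1,\ x_2x_1^{-1}x_3), & K_6&=(x_2,\ x_1,\ x_2x_3x_1^{-1}),\\
K_7&=(x_1,\ x_1x_3,\ x_2x_1^{-1}), & K_8&=(x_1,\ x_1x_3,\ x_1^{-1}x_2),\\
K_9&=(x_2,\ x_1,\ x_2x_4,\ x_3x_1^{-1}), & K_{10}&=(x_2,\ x_1,\ x_2x_4,\ x_1^{-1}x_3).
\end{aligned}
$$

The equation has two symmetries. The *reversal* writes every word backwards. The *flip* replaces $w_k(x_1,\dots,x_n)$ by $w_{n+1-k}(x_n,\dots,x_1)$. A *core* is one of the maps $K_i$ or an image of it under these symmetries.

We prove that the invertible verbal solutions are exactly the direct products of identity maps, inversions $x\mapsto x^{-1}$, transpositions $P=(x_2,x_1)$ and at most one core, where inversions may accompany only the cores $K_2$ and $K_3$. Theorem 6.1 proves this for a wider class, which contains all solutions with a non-singular matrix of exponent sums. Theorem 6.4 describes the elementary solutions for all $n$, with no invertibility assumption. Arbitrary non-invertible solutions are not classified here.

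Our contribution is the completeness of the list; most of its members are known.

- $K_1,\dots,K_4$ are Wada's solutions.
- $K_6$, $K_7$ and $K_8$ appear in [5, Section 3].
- $K_{10}$ is Korepanov's example, up to the symmetries.
- $K_7,\dots,K_{10}$ have the factorized form by which R. M. Kashaev and S. M. Sergeev [7] pass from the pentagon equation to the TE and the $4$-SE.

As in [1] and [6], we compare reduced words by following a chosen letter. In particular, for $n=2$ our identity (5.3) occurs in [6]. To treat all $n$ at once, we use the fact that the intermediate values in the equation form free families. This lets us determine each $w_k$ from a few equations near the $k$-th position.

Section 2 contains the coordinate form of the equation and some facts on free groups. Section 3 verifies that the cores are solutions. Sections 4 and 5 determine the components $w_k$ that do not and do involve $x_k$, respectively. The classification theorems are in Section 6, and Section 7 lists open problems.

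All words are taken in reduced form. A word *involves* a letter if that letter or its inverse occurs in it. A family of elements is *free* if it freely generates a subgroup. We put $F_j=\langle x_1,\dots,x_j\rangle$.

## 2. Preliminaries and some basic results

### 2.1. The equation in coordinates

Index the coordinates of $X^{n(n+1)/2}$ by the pairs $(p,q)$ with $1\le p\le q\le n$. For $0\le i\le n$, let $R_i$ act as $R$ on the coordinates
$$(1,i),\dots,(i,i),\ (i+1,i+1),\dots,(i+1,n).$$
The $n$-SE is
$$R_n\cdots R_1R_0=R_0R_1\cdots R_n .$$
Numbering the pairs lexicographically gives the form used in [1].

A verbal map is a solution if and only if this equality holds at the point $(a_{pq})$, where the $a_{pq}$ are the basis letters of a free group. We say that $a_{pq}$ lies in *row* $p$ and *column* $q$. The input of $R_{p-1}$ on the left side and the input of $R_q$ on the right side are
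$$
\begin{aligned}
S_p&=\big(w_{p-1}(S_1),\dots,w_{p-1}(S_{p-1}),\ a_{pp},\dots,a_{pn}\big), &&1\le p\le n+1,\\
T_q&=\big(a_{1q},\dots,a_{qq},\ w_{q+1}(T_{q+1}),\dots,w_{q+1}(T_n)\big), &&0\le q\le n.
\end{aligned}
$$
The $n$-SE is therefore the system
$$w_p(S_{q+1})=w_q(T_{p-1}),\qquad 1\le p\le q\le n. \tag{$E_{pq}$}$$

The entries of $S_p$ lie in rows $\le p$, and those of $T_q$ lie in columns $\ge q$. Put
$$b_{pq}=w_q(S_p),\qquad A_q=(a_{1q},\dots,a_{qq}),\qquad B_q=(b_{1q},\dots,b_{qq}).$$
Thus $T_q$ begins with $A_q$, and $S_{q+1}$ begins with $B_q$.

The reversal amounts to passing to the opposite group. The flip exchanges $a_{pq}$ with $a_{n+1-q,\,n+1-p}$, and the tuples $S$ with the tuples $T$. Both preserve the system, so each statement below has a reversed and a flipped version.

We say that words $f(x_1,\dots,x_r)$ and $g(x_1,\dots,x_s)$ *commute* if they do so as operations. This means that, for an $r\times s$ matrix of distinct letters,
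$$f\big(g(\text{row }1),\dots,g(\text{row }r)\big)=g\big(f(\text{column }1),\dots,f(\text{column }s)\big).$$
Part (2) of the next lemma is the case of $0$-amalgams in [1, Subsection 4.1].

**Lemma 2.1.**

1. Let $p\le c\le q$, $w_p\in F_c$ and $w_q\in\langle x_c,\dots,x_n\rangle$. Then $E_{pq}$ says that $w_p$ and $w_q$ commute.
2. A direct product $R'\times R''$ is a solution if and only if both factors are solutions and every component of $R'$ commutes with every component of $R''$.

*Proof.* In (1), $w_q(S_i)$ for $i\le c$ is $w_q$ evaluated on row $i$, and $w_p(T_j)$ for $j\ge c$ is $w_p$ evaluated on column $j$. In (2), the equations with both indices in one factor are the equations of that factor. The others are covered by (1). ∎

### 2.2. Words in free groups

Write a word as $c_0\tau^{\varepsilon_1}c_1\cdots\tau^{\varepsilon_d}c_d$, where $\varepsilon_i=\pm1$ and the $c_i$ do not involve the letter $\tau$. We call $d$ its *degree* in $\tau$ and the $c_i$ its *coefficients*. Suppose that the other letters are replaced by a free family of words not involving $\tau$. Then the $\varepsilon_i$ are unchanged, and the coefficients are replaced by their images.

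**Lemma 2.2.** Let $H$ be generated by part of a basis of a free group, and call the other basis letters *main*. Let $g=\alpha\Gamma\beta$, where $\alpha,\beta\in H$ and $\Gamma$ begins and ends with main letters. If $\varphi\in H*\langle\tau\rangle$ has degree $d\ge1$ in $\tau$, then
$$\varphi(g)=c_0\Gamma^{e_1}c_1\cdots\Gamma^{e_r}c_r,\qquad c_i\in H,\quad e_i\ne0,\quad \sum|e_i|=d,$$
with no cancellation between the displayed factors. Every letter occurs in $\Gamma^{e_i}$ at least as often as in $\Gamma$. In particular, $\varphi(g)$ and $g$ involve the same main letters.

*Proof.* The automorphism $\tau\mapsto\alpha\tau\beta$ preserves degree. Write $\varphi(\alpha\tau\beta)=c_0\tau^{e_1}c_1\cdots\tau^{e_r}c_r$ with $c_1,\dots,c_{r-1}\ne1$. Also write $\Gamma=szs^{-1}$ with $z$ cyclically reduced. Then $\Gamma^e=sz^es^{-1}$ is reduced, and it begins and ends with main letters. ∎

**Lemma 2.3.** Let $\varphi,g,\psi\in H*\langle\tau\rangle$ have the same degree $d\ge1$ and the same exponent sum in $\tau$. If $\varphi(g)=\psi$, then $d=1$ and the exponent of $\tau$ is $+1$.

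*Proof.* By Lemma 2.2, $\varphi(g)$ has degree at least $rd$, so $r=1$. Then $d=|e_1|$ and the common exponent sum is $e_1$. Comparing exponent sums in $\varphi(g)=\psi$ gives $e_1^2=e_1$. ∎

Call a word *mixed* if it involves at least two variables.

**Lemma 2.4.**

1. A single variable commutes with every word, and two powers of variables commute.
2. Two mixed words never commute.
3. A mixed word $w$ commutes with $x^e$, $e\ne0$, if and only if $e=1$, or $e=-1$ and $w$ is a palindrome.

*Proof.* Part (1) is immediate.

For (2), the left side of the commutation identity begins with a non-zero power of $g(\text{row }i)$ for some $i$. So its first two syllables lie in one row. The right side shows that they also lie in one column, which is impossible.

In (3) the identity is $w(x_1^e,\dots,x_n^e)=w^e$. The left side has length $|e|\,|w|$ and as many syllables as $w$. Let $|e|\ge2$. If $w$ is not cyclically reduced, then $w^e$ is shorter than this. If $w$ is cyclically reduced, then $w^e$ has more syllables than $w$. For $e=-1$ the identity says that $w$ equals its reversal. ∎

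### 2.3. Regular solutions

**Definition 2.5.** A verbal solution is *regular* if $w_1,\dots,w_n$ is a free family and there is a permutation $\pi$ such that each $w_k$ involves $x_{\pi(k)}$.

Both conditions hold if the matrix of exponent sums has non-zero determinant. From here to the end of Section 5, except in Section 3, $R$ is a regular solution.

**Lemma 2.6.** For each $p$, the elements $b_{iq}$ with $i<p$ and $q\ge p-1$, together with the letters in rows $\ge p$, form a free family. In particular, every $S_p$ is a free family, and by the flip so is every $T_q$.

*Proof.* Each $R_i$ is given by an injective endomorphism of the free group on the letters $a_{pq}$. The listed elements are among the coordinates of $R_{p-2}\cdots R_0(a)$. ∎

**Lemma 2.7.** Let $x_p$ be the largest variable in a word $\lambda$, and let $p\le q$. Then $\lambda(B_q)$ lies in rows $\le p$. It involves $a_{pj}$, $j\ge p$, if and only if $w_q$ involves $x_j$.

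*Proof.* The elements $b_{1q},\dots,b_{p-1,q}$ are free and lie in rows $<p$. The element $b_{pq}=w_q(S_p)$ involves exactly the stated letters of row $p$. Apply Lemma 2.2. ∎

Suppose that $w=w_k$ involves $x_k$. Let $X,Y$ be disjoint families of $n-1$ new letters, to be substituted for the variables other than $x_k$. Put
$$W=w\big(X;\,w(Y;t)\big).$$

**Lemma 2.8.** Every coefficient $c(X,Y)$ of $W$ with respect to $t$ satisfies
$$c(S_{k+1},S_k)=c(T_{k-1},T_k),$$
where the $k$-th entries of the tuples are omitted. If $\Gamma$ is the subword of $w$ from its first to its last letter $x_k^{\pm1}$, then $\Gamma(S_k)=\Gamma(T_k)$.

*Proof.* The two sides of $E_{kk}$ are obtained from $W$ by these two substitutions, with $t=a_{kk}$. By Lemma 2.6 and its flip, each substitution uses a free family that does not involve $t$. This gives the first claim.

By Lemma 2.2, $W$ has a subword $\Gamma(Y;t)^{e}$, $e\ne0$, which begins and ends with $t^{\pm1}$. Hence $\Gamma(S_k)^e=\Gamma(T_k)^e$, and roots in a free group are unique. ∎

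## 3. Examples of verbal solutions

**Proposition 3.1.** Every core is an invertible verbal solution.

*Proof.* Invertibility is seen by inspection; for $K_4$, note that $w_2w_1=x_1x_2$. The maps $PK_1,\dots,PK_4$ are the duals of the solutions (7), (8), (10), (12) of the braid relation in [6, Theorem 1.1]. So $K_1,\dots,K_4$ satisfy the YBE.

If $w_1=x_1$, then $T_0=S_1$ and all equations $E_{1q}$ hold. If $(w_1,w_2)=(x_2,x_1)$, then $T_1=S_1$ and $T_0=S_2$, and all equations $E_{1q}$ and $E_{2q}$ hold.

For $K_5$ and $K_6$ only $E_{33}$ remains. Its two sides reduce to $a_{22}a_{12}^{-1}a_{23}a_{13}^{-1}a_{33}$ for $K_5$, and to $a_{22}a_{23}a_{33}a_{13}^{-1}a_{12}^{-1}$ for $K_6$. For the other cores three equations remain, and their two sides reduce to the following words.

| | $E_{n-1,n-1}$ | $E_{n-1,n}$ | $E_{nn}$ |
|---|---|---|---|
| $K_7$ | $a_{11}a_{13}a_{33}$ | $a_{12}a_{23}a_{13}^{-1}a_{11}^{-1}$ | $a_{22}a_{12}^{-1}$ |
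| $K_8$ | $a_{11}a_{13}a_{33}$ | $a_{11}^{-1}a_{12}a_{13}^{-1}a_{23}$ | $a_{12}^{-1}a_{22}$ |
| $K_9$ | $a_{22}a_{24}a_{44}$ | $a_{23}a_{34}a_{14}^{-1}a_{12}^{-1}$ | $a_{33}a_{13}^{-1}$ |
| $K_{10}$ | $a_{22}a_{24}a_{44}$ | $a_{12}^{-1}a_{23}a_{14}^{-1}a_{34}$ | $a_{13}^{-1}a_{33}$ |

∎

We say that $R$ *contains a block* $K$ in an interval of positions if its components there are those of $K$, written in the variables of that interval.

## 4. Components $w_k$ that do not involve $x_k$

Relative to an index $k$, a variable $x_j$ is *left* if $j<k$ and *right* if $j>k$.

### 4.1. Three types of words

**Lemma 4.1.** If $w_k$ does not involve $x_k$, then it has one of the following types:

- (L) $w_k=ux_{k-1}v$ with $u,v\in F_{k-2}$;
- (L\*) $w_k=ux_{k+1}v$ with $u,v\in\langle x_{k+2},\dots,x_n\rangle$;
- (M) $w_k=x_{k-1}x_{k+1}$ or $w_k=x_{k+1}x_{k-1}$.

*Proof.* Put $w=w_k$. Let $\lambda$ be a maximal subword in the left variables, with largest variable $x_p$. In $w(S_{k+1})$ the images of such subwords are separated by letters of row $k+1$, so they do not cancel. By Lemma 2.7, $\lambda(B_k)$ involves $a_{pp}$. Since $w(S_{k+1})=w(T_{k-1})$ lies in columns $\ge k-1$, we get $p=k-1$.

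Apply Lemma 2.3 to $E_{kk}$ with $\tau=a_{k-1,k-1}$ and inner word $g=w(S_{k-1})$. It shows that $x_{k-1}$ occurs in $w$ once, with exponent $+1$. So there is at most one maximal left subword. The flip gives the corresponding statement on the right.

It remains to treat words with both left and right variables. After a reversal,
$$w=\lambda_1x_{k-1}\lambda_2\,\rho_1x_{k+1}\rho_2,\qquad \lambda_i\in F_{k-2},\quad \rho_i\in\langle x_{k+2},\dots,x_n\rangle.$$
Each side of $E_{kk}$ contains $a_{k-1,k+1}$ once and $a_{k+1,k+1}$ once. Comparing the parts between these letters gives
$$\rho_2(S_{k-1})\,\lambda_2(B_k)\,\rho_1(S_{k+1})=\lambda_2(A_{k+1})\,\rho_1(T_{k+1}). \tag{4.1}$$

If $\lambda_2\ne1$, the left side involves some $a_{pp}$ with $p\le k-2$. The right side lies in columns $\ge k+1$, so $\lambda_2=1$. The flip followed by the reversal exchanges $\lambda_2$ with $\rho_1$ and $\lambda_1$ with $\rho_2$. Hence $\rho_1=1$. Now (4.1) gives $\rho_2=1$, and the same symmetry gives $\lambda_1=1$. ∎

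**Lemma 4.2.** Let $w_k\ne x_{k-1}$ have type L, and suppose that $w_{k-2}$ does not involve $x_{k-1}$. Then, for some $p\in\{k-2,k-3\}$,
$$w_{k-2}=x_p\qquad\text{and}\qquad w_k\in\{x_p^{-1}x_{k-1},\ x_{k-1}x_p^{-1}\}.$$

*Proof.* After a reversal we may assume that $u\ne1$. The parts of $E_{kk}$ before $a_{k-1,k-1}$ give
$$u(B_k)\,u(B_{k-2})=u(A_{k-1}). \tag{4.2}$$
Let $x_p$ be the largest variable in $u$, and put $\tau=a_{p,k-1}$. Then $b_{pk}=\alpha\tau\beta$, where $\beta=v(S_p)$ and $\alpha=u(S_p)$ involves $a_{pp}$. The letter $\tau$ does not occur in $u(B_{k-2})$. All coefficients of the right side of (4.2) with respect to $\tau$ lie in rows $<p$.

Let $u_0$ be the part of $u$ before its first letter $x_p^{\pm1}$. The first coefficient on the left is $u_0(B_k)\alpha$ if this letter is $x_p$, and $u_0(B_k)\beta^{-1}$ if it is $x_p^{-1}$. So the second alternative holds, and $v\in F_{p-1}$.

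If $v\ne1$, the reversed argument shows that the largest variable of $u$ is smaller than that of $v$, which is absurd. Thus $v=1$. Then $u_0(B_k)=u_0(A_{k-1})$, and Lemma 2.7 gives $u_0=1$.

A second letter $x_p^{\pm1}$ in $u$ would produce a coefficient $\alpha^{-1}\gamma(B_k)$ or $\alpha^{-1}\gamma(B_k)\alpha$. Here $\gamma\in F_{p-1}$, and $\gamma\ne1$ in the latter case. Both words involve $a_{pp}$, which is impossible. Hence $u=x_p^{-1}u_1$ with $u_1\in F_{p-1}$. The last coefficients in (4.2) now give
$$w_{k-2}(S_p)=u_1(B_{k-2})\,u_1(A_{k-1})^{-1}\,u_1(B_{p-1})^{-1}\;a_{pp}\;u_1(B_k).$$

The left side is a word in $B_{p-1}$ and row $p$, so $u_1(B_k)\in\langle B_{p-1}\rangle$. By Lemma 2.6 this forces $u_1=1$, and then $w_{k-2}=x_p$. Finally, $p\ge k-3$ by Lemma 4.1. ∎

### 4.2. Pairs of adjacent components

**Lemma 4.3.** Let $w_k$ have type L or M, and write $w_k=ux_{k-1}v$. Suppose that $f=w_{k-1}$ involves $x_k$. Then $f=f_1x_kf_2$, where $f_1$ and $f_2$ involve neither $x_k$ nor $x_{k-1}$, and
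$$f_1(S_{k+1})\,u(S_k)\,f_1(S_{k-1})=u(T_{k-2})\,f_1(T_{k-1})\,u(T_k). \tag{4.3}$$

*Proof.* Put $x=a_{k-1,k-1}$ and $y=a_{k-1,k}$. In the tuples below, only the entries in positions $k-1$ and $k$ can involve $x$ or $y$. For $S_{k+1}$ these entries are
$$u(S_{k-1})\,x\,v(S_{k-1})\qquad\text{and}\qquad u(S_k)f(S_{k-1})v(S_k).$$
For $T_{k-1}$ they are $x$ and $u(T_k)\,y\,v(T_k)$. The equation $E_{k-1,k}$ reads
$$f(S_{k+1})=u(T_{k-2})\,f(T_{k-1})\,v(T_{k-2}).$$
Lemma 2.3, with $\tau=y$ and $g=f(S_{k-1})$, shows that $f=f_1x_kf_2$ with $f_1,f_2$ free of $x_k$. The parts before $y$ give (4.3).

Suppose that $f_1$ has degree $d\ge1$ in $x_{k-1}$. Let $\Gamma_1$ be its subword from the first to the last letter $x_{k-1}^{\pm1}$. Lemma 2.8 for the index $k-1$ gives $\Gamma_1(S_{k-1})=\Gamma_1(T_{k-1})$; call this word $\Delta$. Then (4.3) takes the form
$$f_1(S_{k+1})=c\,\Delta\,c'\,\Delta^{-1}c'',$$
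where $c,c',c''$ do not involve $x$. The left side has degree $d$ in $x$, while the right side has degree $0$ or $2d$. This is a contradiction. The claim for $f_2$ follows by reversal. ∎

**Lemma 4.4.**

1. If $w_k$ has type L, then $w_{k-1}$ lies in $F_k$ and involves $x_k$.
2. If $w_k$ has type M, then $w_{k-1}$ or $w_{k+1}$ involves $x_k$.

*Proof.* (1) The tuple $T_{k-1}=(A_{k-1},w_k(A_k),\dots,w_k(A_n))$ lies in rows $\le k-1$. By $E_{k-1,k}$,
$$w_{k-1}(S_{k+1})=u(A_{k-2})\,w_{k-1}(T_{k-1})\,v(A_{k-2})$$
involves no letter of row $k+1$. Hence $w_{k-1}\in F_k$.

Suppose that $w_{k-1}\in F_{k-1}$. We show by descending induction that $w_1,\dots,w_k\in F_{k-1}$, which contradicts regularity. Let $p\le k-2$ and $w_{p+1},\dots,w_k\in F_{k-1}$. The recursion for $T$ shows successively that $T_{k-1},\dots,T_p$ lie in rows $\le k-1$. So do the first $k-1$ entries of $T_{p-1}$, and therefore so does $w_{k-1}(T_{p-1})=w_p(S_k)$. Thus $w_p\in F_{k-1}$.

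(2) By regularity, some $w_j$ involves $x_k$. After a flip we may assume $j<k$, and we take the largest such $j<k$. By the recursion, $a_{kk}$ does not occur in $T_{k-1},\dots,T_j$, and it occurs in $T_{j-1}$ exactly in position $k$. So $w_j(T_{j-1})$ involves $a_{kk}$. By $E_{jj}$ this word lies in rows $\le j+1$. Hence $j=k-1$. ∎

**Proposition 4.5.** If $w_k$ does not involve $x_k$, then either $k$ lies in a block $P$, or $w_k$ is a mixed component of a block $K_7,\dots,K_{10}$, up to flip and reversal.

*Proof.* By Lemmas 4.3 and 4.4 and their flips, the index belongs to a pair of adjacent positions in which the first word has type L\* or M and the second has type L or M. Rename these positions $k-1,k$, and put $f=w_{k-1}$ and $w_k=ux_{k-1}v$. Up to the flip there are three cases.

*Case 1: types L\* and L.* By Lemma 4.4, $f=x_k$. Then $u(S_k)=u(A_k)=u(T_k)$, and (4.3) gives $u=1$. By reversal $v=1$. This is the block $P$.

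In the other two cases we may assume $f=x_{k-2}x_k$. Then (4.3) becomes
$$b_{k-2,k}\;u(S_k)\;b_{k-2,k-2}=u(T_{k-2})\;a_{k-2,k-1}\;u(T_k). \tag{4.4}$$

*Case 2: types M and M.* If $w_k=x_{k-1}x_{k+1}$, then (4.4) gives $w_{k-2}=x_{k+1}^{-1}$, contrary to Lemma 4.1. If $w_k=x_{k+1}x_{k-1}$, it gives
$$a_{k-2,k-1}\,a_{k,k+1}\,b_{k-2,k-2}=a_{k,k+1}\,a_{k-2,k-1}\,w_{k+1}(T_{k+1}).$$
Here $b_{k-2,k-2}$ lies in rows $\le k-2$, and $w_{k+1}(T_{k+1})$ lies in columns $\ge k+1$. So the two sides begin with different letters, and this case does not occur.

*Case 3: types M and L.* The letter $a_{k-2,k-1}$ has exponent sum $1$ in $b_{k-2,k}$. It does not occur in $u(S_k)$, $u(T_{k-2})$ or $u(T_k)$. By (4.4), $x_{k-1}$ therefore has exponent sum $0$ in $w_{k-2}$. Lemma 4.3, applied at the index $k-1$, now shows that $w_{k-2}$ does not involve $x_{k-1}$.

Also $w_k\ne x_{k-1}$, since otherwise (4.4) gives $b_{k-2,k-2}=1$. So Lemma 4.2 applies. For $p=k-2$ we obtain $K_7$ or $K_8$.

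For $p=k-3$, the word $w_{k-2}=x_{k-3}$ has type L and is a single variable. We have just seen that this is impossible in Case 3, so its own pair falls under Case 1. Thus $w_{k-3}=x_{k-2}$, and we obtain $K_9$ or $K_{10}$. ∎

## 5. Components $w_k$ that involve $x_k$

In this section $w=w_k$ is mixed and involves $x_k$. Put $f=w_{k-1}$ if $k>1$. By Proposition 4.5, a word of type L\* or M is always followed by a single variable or by a word that does not involve its own variable. Hence
$$f\text{ involves }x_{k-1}\text{, or }f\text{ has type L.}\tag{$*$}$$
The flipped statement holds for $w_{k+1}$.

### 5.1. The basic identity

**Lemma 5.1.** We have $w=ux_k^ev$, where $u,v$ do not involve $x_k$. If $|e|\ge2$, then $v=u^{-1}$. Put $\eta=u$ for $e>0$ and $\eta=v^{-1}$ for $e<0$. Then
$$u(S_{k+1})\,\eta(S_k)=u(T_{k-1})\,\eta(T_k). \tag{5.1}$$

*Proof.* We first show that no word $\gamma\ne1$ free of $x_k$ satisfies $\gamma(S_k)=\gamma(T_k)$. After a flip, such a word involves a left variable; let $x_p$ be the largest one. The word $\gamma(T_k)$ involves $a_{pk}$ and lies in columns $\ge k$. By Lemma 2.7, the letters of row $p$ in $\gamma(S_k)$ are the $a_{pj}$, $j\ge p$, for which $f$ involves $x_j$. So $f$ involves $x_k$ but not $x_{k-1}$, contrary to $(*)$.

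By Lemma 2.8, all coefficients of the subword $\Gamma$ are therefore trivial. Hence $w=ux_k^ev$ and
$$W=u(X)\,\big(u(Y)\,t^e\,v(Y)\big)^e\,v(X).$$
If $|e|\ge2$, then $(vu)(Y)^{\pm1}$ is a coefficient of $W$, so $vu=1$ for the same reason. The first coefficient of $W$ is $u(X)\eta(Y)$, which gives (5.1). ∎

**Lemma 5.2.** If $w$ involves a left variable and $f$ does not involve $x_k$, then $w$ involves $x_{k-1}$.

*Proof.* Let $x_p$ be the largest left variable of $w$. After a reversal it occurs in $u$. Suppose that $p<k-1$.

The word $u(S_{k+1})$ involves $a_{pk}$ but not $a_{p,k-1}$, and $\eta(S_k)$ does not involve $a_{pk}$. So, on the left of (5.1), $a_{pk}$ occurs before any $a_{p,k-1}$. The word $u(T_{k-1})$ involves $a_{p,k-1}$ but not $a_{pk}$, and $\eta(T_k)$ does not involve $a_{p,k-1}$. So the order on the right is the opposite one, a contradiction. ∎

### 5.2. Words that involve $x_{k-1}$

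Assume now that $w$ involves $x_{k-1}$. After a reversal, $u$ does. We write $x=x_{k-1}$ and $y=x_k$, and we use the same symbols for $a_{k-1,k-1}$ and $a_{k-1,k}$. A *parameter word* is a word that involves neither $x$ nor $y$. Write
$$u=\gamma_0x^{m_1}\gamma_1\cdots x^{m_r}\gamma_r,\qquad \eta=\delta_0x^{l_1}\delta_1\cdots x^{l_s}\delta_s ,$$
with $r\ge1$, $s\ge0$, non-zero exponents, and parameter words $\gamma_i,\delta_i$ of which the interior ones are non-trivial.

Put $\bar w=w(S_{k-1})$ and $\bar f=f(S_{k-1})$. The left side of (5.1) is
$$\gamma_0(S_{k+1})\,\bar w^{m_1}\cdots\bar w^{m_r}\,\gamma_r(S_{k+1})\cdot\delta_0(S_k)\,\bar f^{\,l_1}\cdots\bar f^{\,l_s}\,\delta_s(S_k). \tag{5.2}$$

By Lemma 2.6, the entries of $S_{k-1}$, together with the entries of $S_k$ and $S_{k+1}$ outside positions $k-1,k$, form a free family. It contains $x$ and $y$, and its other members do not involve these letters. So letters $x,y$ from different factors of (5.2) can cancel only between $\bar w^{m_r}$ and $\bar f^{\,l_1}$, and only if $\gamma_r=\delta_0=1$. Each power $\bar w^{m_i}$ involves $y$, and its degree in $x$ is at least that of $w$.

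The right side of (5.1) has the following property, which (5.2) must share:
$$x\text{ occurs }\textstyle\sum|m_i|\text{ times, }y\text{ occurs }\sum|l_i|\text{ times, and every }x\text{ precedes every }y. \tag{$**$}$$

**Lemma 5.3.** If $v$ does not involve $x$, then $e=1$. In all cases $r=s=1$.

*Proof.* If $v$ does not involve $x$, then $v\ne u^{-1}$, so $|e|=1$. For $e=-1$ we would have $s=0$, and then (5.2) would involve $y$, contrary to $(**)$.

Suppose that $r\ge2$. The factor $\bar w^{m_1}$ survives and involves $y$, so it contains all the letters $x$ of (5.2). By $(**)$, the degree of $u$ in $x$ is then at least that of $w$. Thus $v$ does not involve $x$, so $\eta=u$ and $s\ge2$. But then $x$ occurs later in (5.2). It occurs in $\bar f^{\,l_s}$ if $f$ involves $x$. It occurs in $\bar w^{m_r}$ if $f$ has type L, since $\bar f$ then involves neither $x$ nor $y$. This contradiction gives $r=1$.

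If $\eta\ne u$, then $\eta=v^{-1}$ involves $x$, and the reversed solution gives $s=1$. ∎

We now write $m=m_1$ and $l=l_1$.

**Lemma 5.4.** If $f$ involves $x$, then $(f,w)$ is a block $K_1,\dots,K_4$, up to flip and reversal.

*Proof.* If $\gamma_1\ne1$ or $\delta_0\ne1$, then (5.2) has a $y$ in $\bar w^m$ before an $x$ in $\bar f^{\,l}$. So $\gamma_1=\delta_0=1$. If $\eta=u$, this gives $u=x^m$. Otherwise $\eta=v^{-1}$, and the same argument for the reversed solution gives $\gamma_0=\delta_1=1$. Thus $u=x^m$ and $\eta=x^l$. Since $S_{k-1}$ is free, (5.1) becomes
$$w^mf^{\,l}=x^my^l. \tag{5.3}$$
By reversal, $v$ is either a power of $x$ or a parameter word.

*Case 1: $f$ does not involve $y$.* Then $w^m=x^my^lf^{-l}$ has a single $y$-syllable, which is preceded by $x^m$.

Suppose that $m\ne1$. For $m\ge2$ we have $w^m=x^my^e(vx^m)y^e\cdots$, and for $m<0$ we have $w^m=v^{-1}y^{-e}\cdots$. In both cases $v=x^{-m}$. Then $l=m$, and (5.3) gives $e=1$ and $f=x$. This is $K_1$.

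If $m=1$, then $l=e$ and $v=f^{-e}$. So $v$ involves $x$, and $v=x^{m'}$. If $m'\ne1$, the previous paragraph applies to the reversed solution. If $m'=1$, then $f^{-e}=x$, which gives $K_2$ for $e=-1$ and $K_3$ for $e=1$.

*Case 2: $f$ involves $y$.* The flip of what has been proved applies to $f$. So $f=u'x^{e'}v'$, where each of $u',v'$ is a power of $y$ or a parameter word.

Suppose that $u,v$ both involve $x$ and that $u',v'$ both involve $y$. Then $w^m$ begins and ends with $x^{\pm1}$, and $f^{\,l}$ begins and ends with $y^{\pm1}$. The left side of (5.3) then has more than two syllables, which is impossible.

So, after a flip and a reversal if necessary, $u=x^m$ and $v$ is a parameter word. Then $e=1$, $l=m$ and $f^m=w^{-m}x^my^m$. Here $m\ne1$, since otherwise $f=v^{-1}$. The exponent sums of $x$ and $y$ in $f$ are $1-m$ and $0$. Hence $f=y^jx^{1-m}y^{-j}$ with $j\ne0$, and
$$(x^myv)^m=x^my^{m+j}x^{m(m-1)}y^{-j}.$$
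The right side begins with $x^{\pm1}$ and involves only $x$ and $y$. So $m\ge2$ and $v=1$. Counting $x$-syllables gives $m=2$, and then $j=-1$. This is $K_4$. ∎

**Lemma 5.5.** If $f$ has type L, then $(w_{k-2},f,w)$ is a block $K_5$ or $K_6$, up to reversal.

*Proof.* All letters $x,y$ of (5.2) now lie in $\bar w^m$. By $(**)$, the degree of $w$ in $x$ is at most $|m|$. So $v$ is a parameter word and $e=1$. For $m\ne1$, the word $\bar w^m$ has a $y$ before an $x$. Thus $w=\gamma_0x\gamma_1yv$. Comparing the parts of (5.1) before $x$, between $x$ and $y$, and after $y$, we get
$$\gamma_0(S_{k+1})\,\gamma_0(S_{k-1})=\gamma_0(T_{k-1}), \tag{5.4}$$
$$\gamma_1(S_{k-1})=\gamma_1(T_{k-1})\,\gamma_0(T_k), \tag{5.5}$$
$$v(S_{k-1})\,\gamma_1(S_{k+1})\,\gamma_0(S_k)\,\bar f\,\gamma_1(S_k)=\gamma_1(T_k). \tag{5.6}$$

*Step 1: the shape of $w$.* Let $\gamma$ be a parameter word that involves a right variable. By the flip of Lemma 2.7, $\gamma(T_{k-1})$ involves a letter of row $k$, whereas $\gamma(S_{k\pm1})$ does not. So (5.4) gives $\gamma_0\in F_{k-2}$.

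By Proposition 4.5, $w_{k-2}$ does not involve $x_k$. If $\gamma_0\ne1$ has largest variable $x_p$, then by Lemma 2.7 only the left side of (5.4) involves $a_{pk}$. Hence $\gamma_0=1$.

Now (5.5) gives $\gamma:=\gamma_1\in F_{k-2}$, again by looking at row $k$. Then (5.6) gives $v\in F_{k-2}$, by looking at row $k-1$. So $w=x\gamma yv$, and $E_{k-1,k}$ reads
$$f(B_k)=f(A_{k-1})\,\gamma(A_{k-2})\,f(A_k)\,v(A_{k-2}). \tag{5.7}$$

*Step 2: $f=x_{k-2}$.* Otherwise, by Proposition 4.5, $f$ is a product of $x_{k-2}$ and $x_p^{-1}$, where $w_{k-3}=x_p$. Here either $p=k-3$, or $p=k-4$ and $w_{k-4}=x_{k-3}$.

Send to $1$ all letters except the four that lie in rows $p,k-2$ and columns $k-1,k$. The first $k-2$ entries of $S_p$ and of $S_{k-2}$ become trivial. So $b_{ik}$ becomes $a_{i,k-1}a_{ik}$ for $i=p,k-2$. Then (5.7) says that $f$ commutes with $x_1x_2$, contrary to Lemma 2.4.

*Step 3: the words $\gamma$ and $v$.* We now have $(w_{k-2},f)=(x_{k-1},x_{k-2})$. Put $\xi=a_{k-2,k-1}$ and $\zeta=a_{k-2,k}$. Equations (5.7) and (5.6) become
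$$b_{k-2,k}=\xi\,\gamma(A_{k-2})\,\zeta\,v(A_{k-2}),$$
$$\gamma(B_k)=v(A_{k-1})^{-1}\,\gamma(A_k)\,\gamma(A_{k-2})^{-1}\,\xi^{-1}. \tag{5.8}$$
If $\gamma=1$, then $v=x_{k-2}^{-1}$, which is $K_6$.

Let $\gamma\ne1$. The right side of (5.8) is reduced as written. It ends with $\xi^{-1}$, and no $\xi^{\pm1}$ stands between two letters $\zeta^{\pm1}$. On the left, each letter $x_{k-2}^{\pm1}$ of $\gamma$ contributes $(\xi\cdots\zeta)^{\pm1}$, and these letters $\xi,\zeta$ do not cancel. Hence
$$\gamma=\delta'x_{k-2}\,\delta\,x_{k-2}^{-1}\qquad\text{or}\qquad\gamma=\delta\,x_{k-2}^{-1},\qquad \delta,\delta'\in F_{k-3}.$$

In the first case $\delta\ne1$, and $\xi$ occurs before the first $\zeta$, so $v$ involves $x_{k-2}$. On the left of (5.8), the part between the two letters $\zeta^{\pm1}$ is $v(A_{k-2})\,\delta(B_k)\,v(A_{k-2})^{-1}$, which involves $a_{k-2,k-2}$. On the right this part lies in column $k$. So the first case is impossible.

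In the second case, the parts before $\zeta^{-1}$ give
$$\delta(B_k)\,v(A_{k-2})^{-1}=v(A_{k-1})^{-1}\,\delta(A_k).$$
If $\delta\ne1$, then $\delta(B_k)$ involves some $a_{pp}$ with $p\le k-3$, while the other three factors lie in columns $\ge k-2$. So $\delta=1$, and then $v=1$. This is $K_5$. ∎

**Proposition 5.6.** A mixed component $w_k$ that involves $x_k$ belongs to a block $K_1,\dots,K_6$, up to flip and reversal.

*Proof.* After a flip, $w$ involves a left variable. If it involves $x_{k-1}$, apply $(*)$ and Lemmas 5.4 and 5.5.

Otherwise $f$ involves $x_k$, by Lemma 5.2, and then $f$ involves $x_{k-1}$, by $(*)$. The flip of Lemma 5.4, applied to $f$, gives $w\in\langle x_{k-1},x_k\rangle$. So $w$ involves no left variable, a contradiction. ∎

## 6. Classification of solutions

### 6.1. Regular and invertible solutions

**Theorem 6.1.** Let $n\ge1$. The regular verbal solutions of the $n$-SE are exactly the following direct products of total dimension $n$, with the factors taken in any order:

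1. products of transpositions $P$ and power maps $x\mapsto x^e$, $e\ne0$;
2. products of one core with transpositions and identity maps;
3. products of one core of type $K_2$ or $K_3$ with transpositions, identity maps and inversions.

*Proof.* The maps $P$ and $x\mapsto x^e$ are solutions. Among the mixed components of cores, the palindromes are exactly those of $K_2$ and $K_3$. So the listed products are solutions, by Proposition 3.1 and Lemmas 2.1 and 2.4. Their matrices of exponent sums are non-singular, so they are regular.

Conversely, let $R$ be regular. By Propositions 4.5 and 5.6, every mixed component lies in a core contained in $R$. Every other component is a non-trivial power $x_k^e$ in position $k$, or lies in a block $P$.

We show that $R$ contains at most one core. The core of a mixed component $w_k$ occupies the smallest set of positions that contains $k$ and contains $j$ whenever it contains some $i$ with $w_i$ involving $x_j$. So distinct cores share no mixed component. The non-mixed components of a core, if there are any, form a block $x^{\pm1}$ or $P$ at one of its ends. Hence two distinct cores are disjoint, or they overlap in such a block and extend from it in opposite directions.

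If they share at most one position, Lemma 2.1(1) says that a mixed component of one commutes with a mixed component of the other. This contradicts Lemma 2.4. If they share a block $P$ and one of them has type $K_9$ or $K_{10}$, the same argument applies to its component of type M.

It remains to consider two cores of types $K_5$ or $K_6$, in positions $\{c-1,c,c+1\}$ and $\{c,c+1,c+2\}$. In $E_{c-1,c+2}$, send to $1$ all letters outside the intersection of rows $c-1,c$ with columns $c,c+2$. The resulting identity says that the words obtained from $w_{c-1}$ and $w_{c+2}$ by setting $x_{c+1}=1$ commute. Both words are still mixed, so this is again impossible.

Thus $R$ is a direct product of power maps, transpositions and at most one core. If a core is present, Lemmas 2.1(2) and 2.4(3) give the stated restrictions on the exponents. ∎

**Corollary 6.2.** Let $G$ be a non-abelian free group. The bijective verbal solutions $G^n\to G^n$ of the $n$-SE are the maps of Theorem 6.1 in which every power map has exponent $\pm1$. They are bijective on every group. The indecomposable ones are the identity, the inversion, $P$ and the cores. In particular, there are no indecomposable ones for $n\ge5$.

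*Proof.* A bijective verbal map induces a surjective map on the abelianization of $G^n$. So its matrix of exponent sums has determinant $\pm1$, and it is regular. Now apply Theorem 6.1 and Proposition 3.1. ∎

**Remark 6.3.** Regularity cannot simply be omitted. Let $1<k<n$, and let $w\in F_n$ become trivial whenever one of the variables is set equal to $1$. An example is the iterated commutator $[\dots[[x_1,x_2],x_3],\dots,x_n]$. Put $w_k=w$ and $w_i=1$ for $i\ne k$. Both sides of every equation $E_{pq}$ are then trivial. This gives infinitely many non-regular solutions that involve all $n$ variables.

### 6.2. Elementary solutions

**Theorem 6.4.** The map $(x_1,\dots,x_{k-1},w,x_{k+1},\dots,x_n)$ is a verbal solution of the $n$-SE if and only if, up to reversal and the exchange $x_{k-j}\leftrightarrow x_{k+j}$, the word $w$ is one of
$$x_k^m,\qquad x_{k-1}^mx_kx_{k-1}^{-m},\qquad x_{k-1}x_k^{-1}x_{k-1},\qquad x_{k-1},\qquad x_{k-1}x_{k+1},\qquad x_{k-1}x_{k-2}^{-1},$$
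where $m\in\mathbb Z$.

*Proof.* The listed maps are direct products of identity maps with one of
$$x^m,\quad K_1,\quad K_2,\quad (x_1,x_1),\quad (x_1,x_1x_3,x_3),\quad (x_1,x_2,x_2x_1^{-1}).$$
These are solutions; for the last three see [1, Example 4.10 and Section 10]. So Lemma 2.1 gives sufficiency.

Conversely, if $w$ involves $x_k$, then the map is regular by Lemma 2.2, and Theorem 6.1 gives the first three words.

Let $w\ne1$ be free of $x_k$, and let $x_h$ be its largest variable. The tuples $S_p$ with $p\le k$ and $T_q$ with $q\ge k$ consist of distinct letters. For $i\le\min(h,k)$, the word $b_{ik}$ involves $a_{ih}$, which does not occur in the earlier $b_{jk}$. So these words are free, by Lemma 2.2, and the flipped statement holds as well. If $h=k-1$ and $p\le k-2$, the same argument shows that the $b_{ik}$ with $i<p$ are free together with $B_{p-1}=A_{p-1}$.

These are the only consequences of regularity needed for Lemmas 4.1 and 4.2 at the index $k$. Since $w_{k-2}=x_{k-2}$, the two lemmas give the last three words. ∎

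Thus every elementary verbal solution is a direct product of identity maps with a solution of dimension at most $3$.

### 6.3. Simple solutions

Following [1], a solution on a set $X$ is *simple* if it has the form $(x_{s(1)},\dots,x_{s(n)})$ for some map $s:\{1,\dots,n\}\to\{1,\dots,n\}$.

**Proposition 6.5.** Let $|X|\ge2$. The map $(x_{s(1)},\dots,x_{s(n)})$ satisfies the $n$-SE if and only if $|s(k)-k|\le1$ for all $k$.

*Proof.* Both sides of every $E_{pq}$ are single letters, so the equation holds on $X$ exactly when these letters agree. If $s(k)=j<k$, then $E_{kk}$ reads $a_{jj}=a_{j,k-1}$. The case $j>k$ is its flip, and $E_{kk}$ holds when $s(k)=k$. So the equations $E_{kk}$ are equivalent to the stated condition.

Assume this condition and let $p<q$. If $s(p)\le s(q)$, then $E_{pq}$ holds by Lemma 2.1(1) with $c=\max(p,s(p))$. Otherwise $q=p+1$, $s(p)=q$ and $s(q)=p$, and both sides of $E_{pq}$ equal $a_{pq}$. ∎

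This answers both parts of the question in [1, Subsection 4.2]. The map $(x_2,x_3,\dots,x_n,x_n)$ is an indecomposable simple solution for every $n\ge2$. A permutation without fixed points that solves the $n$-SE exists exactly when $n$ is even, and it is then $P\times\dots\times P$.

## 7. Research problems

**Problem 7.1.**

1. Describe the non-regular, non-elementary verbal solutions for arbitrary $n$. By Remark 6.3, their components can be arbitrarily long and can involve all the variables.
2. Find the invertible verbal solutions in the varieties of nilpotent and of metabelian groups. Do indecomposable ones exist in every dimension?
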